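\documentclass[a4paper,abstract=true]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Harmonic morphisms and area-minimising cones: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Riedler characterised harmonic morphisms by their action on minimal submanifolds of co-dimension $2$, proved a companion theorem for the other co-dimensions, and found a family of area-minimising quartic hypercones in $\R^m$, $m\geq32$. We give short proofs of all three theorems. The first two come from taking one trace. For the third we write down a subcalibration which is not of unit length. Its norm and divergence are computed by hand in a few lines, and the required signs can be read off.
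\end{abstract}

\section{Introduction}

A \emph{harmonic morphism} is a map $\varphi\colon(M,g)\to(N,h)$ of Riemannian manifolds along which local harmonic functions pull back to harmonic functions. By work of Fuglede \cite{Fug} and Ishihara \cite{Ish} these are the harmonic maps that are weakly horizontally conformal. Their link with minimal submanifolds was found by Baird and Eells \cite{BE}: a horizontally conformal submersion to a surface is harmonic exactly when its fibres are minimal. Riedler removed the restriction to surfaces.

\begin{theorem}[\cite{Rie}]\label{thm:two}
For a horizontally conformal submersion $\varphi\colon(M,g)\to(N,h)$ with $\dim N\geq2$, these conditions are equivalent:
\begin{enumerate}
\item[(i)] $\varphi$ is harmonic, that is, a harmonic morphism.
\item[(ii)] $\varphi^{-1}(B)$ is minimal whenever $B\subset N$ is a minimal submanifold of co-dimension $2$.
\end{enumerate}
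\end{theorem}

In other co-dimensions the conformality factor enters. For geodesics in a surface the next statement is due to Baird and Gudmundsson \cite{BG}.

\begin{theorem}[\cite{Rie}]\label{thm:p}
For a submersive harmonic morphism $\varphi\colon(M,g)\to(N,h)$ and a minimal submanifold $B\subset N$ of co-dimension $p\neq2$, these conditions are equivalent:
\begin{enumerate}
\item[(i)] Along $\varphi^{-1}(B)$ the vector $d\varphi(\nabla\|d\varphi\|^2)$ is tangent to $B$.
\item[(ii)] $\varphi^{-1}(B)$ is minimal.
\end{enumerate}
\end{theorem}

Pulling back the Simons cone by a quadratic harmonic morphism led Riedler to new area-minimisers. Our main contribution is a simpler proof of this result.

\begin{theorem}[\cite{Rie}]\label{thm:cone}
Suppose $A_1,\dots,A_{2n}$ is a Clifford system on $\R^m$, where $m\geq32$ and $n\geq4$. Then the hypercone
$$C^4_{m,n}=\Bigl\{x\in\R^m\ \Big|\ \sum_{i=1}^n\langle x,A_ix\rangle^2=\sum_{i=n+1}^{2n}\langle x,A_ix\rangle^2\Bigr\}$$
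is area-minimising.
\end{theorem}

The earlier proofs, like ours, use the subcalibrations of De Philippis and Paolini \cite{DPP}. Riedler takes the field $\nabla f/\|\nabla f\|$, where $f$ is the defining quartic times powers of $\|x\|$ and $\|P(x)\|$, and $P(x)=(\langle x,A_ix\rangle)_i$. Cui \cite{Cui} recovers the theorem within a larger family of quartics, with polynomial potentials $f$ of degree at most ten, and also obtains strict minimality and strict stability. He further shows that a suitable potential $H$ on the co-domain of $P$ yields a potential $\|x\|^{2a}H\circ P$ when $m$ is large. In each case one has to expand the cubic differential expression
$$\|\nabla f\|^2\Delta f-\tfrac12\langle\nabla\|\nabla f\|^2,\nabla f\rangle$$
for a product $f$ and determine its sign.

We avoid this expression altogether. It comes from dividing by the length of the field, whereas a subcalibration need only have length \emph{at most} one. So we shorten the field by a subtraction instead. The result, equation~\eqref{eq:xi}, is a combination of three unit fields with coefficients of degree at most two in their scalar products, and its divergence follows from the product rule. The argument uses neither the reduction theorems nor the fact that the Simons cone minimises area.

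For Theorems~\ref{thm:two} and~\ref{thm:p} we use the same mean curvature identity as \cite{Rie}, but derive it without lifted frames or a comparison of Koszul formulas. We also observe that Theorem~\ref{thm:two} needs minimal submanifolds with only approximately prescribed tangent space, and the ordinary Dirichlet problem supplies these.

\subsection*{Structure of the article}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:reduc} contains the proofs of Theorems~\ref{thm:two} and~\ref{thm:p}. Theorem~\ref{thm:cone} is proved in Section~\ref{sec:cones}, which can be read on its own. Appendix~\ref{app} provides the local minimal submanifolds used for Theorem~\ref{thm:two}.

\section{Preliminaries}\label{sec:prelim}

A general reference is \cite{BW}. Manifolds and maps are smooth, and submanifolds need not be closed. We write $\II_B(X,Y)=(\nabla_XY)^\perp$ for the second fundamental form of a submanifold $B$ and $H_B=\Tr\II_B$ for its mean curvature. Thus $B$ is \emph{minimal} if $H_B=0$.

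\begin{defn}
Let $\varphi\colon(M,g)\to(N,h)$ be a submersion.
\begin{enumerate}
\item Vectors orthogonal to $\ker d\varphi$ are \emph{horizontal}. The map is \emph{horizontally conformal}, with conformality factor $\lambda\colon M\to\R_{>0}$, if
\begin{equation}\label{eq:hc}
d\varphi\circ d\varphi^T=\lambda^2\,\mathrm{id}_{\varphi^*TN}.
\end{equation}
\item The \emph{second fundamental form} of $\varphi$ is the symmetric tensor
$$S(X,Y)=(\nabla_Xd\varphi)Y=\nabla_X(d\varphi\,Y)-d\varphi(\nabla_XY).$$
Its trace $\tau(\varphi)$ is the \emph{tension field}, and $\varphi$ is \emph{harmonic} if $\tau(\varphi)=0$.
\end{enumerate}
\end{defn}

Equation~\eqref{eq:hc} gives $\|d\varphi\|^2=\lambda^2\dim N$, and $d\varphi^Td\varphi\,Z=\lambda^2Z$ for horizontal $Z$. We use the following form of the theorem of Fuglede and Ishihara.

\begin{theorem}[\cite{Fug,Ish}]
A submersion is a harmonic morphism precisely when it is harmonic and horizontally conformal.
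\end{theorem}

\section{Reduction theorems}\label{sec:reduc}

Let $\varphi$ be a horizontally conformal submersion, $B\subset N$ a submanifold of co-dimension $p$, and $\Sigma=\varphi^{-1}(B)$. Since $T\Sigma=d\varphi^{-1}(TB)$, the normal spaces of $\Sigma$ are horizontal, and $d\varphi$ maps them conformally onto those of $B$. Splitting the trace of $S$ into a tangential and a normal part gives the identity of \cite{Rie}; compare also \cite{BG}.

\begin{lemma}\label{lem:trace}
Every vector $Z$ normal to $\Sigma$ satisfies
\begin{equation}\label{eq:trace}
h(\tau(\varphi),d\varphi\,Z)=\lambda^2h(H_B,d\varphi\,Z)-\lambda^2g(H_\Sigma,Z)+\bigl(1-\tfrac p2\bigr)Z(\lambda^2).
\end{equation}
\end{lemma}
\begin{proof}
For $X$ tangent to $\Sigma$ the definition of $S$ gives
$$h(S(X,X),d\varphi\,Z)=h(\II_B(d\varphi\,X,d\varphi\,X),d\varphi\,Z)-\lambda^2g(\II_\Sigma(X,X),Z).$$
Summing over an orthonormal basis of $T\Sigma$ which extends one of $\ker d\varphi$ produces the first two terms on the right of \eqref{eq:trace}.

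Now let $X,Y,Z$ be horizontal. Differentiate \eqref{eq:hc} along $X$, evaluate on the pair $d\varphi\,Y$, $d\varphi\,Z$, and divide by $\lambda^2$:
$$h(S(X,Y),d\varphi\,Z)+h(S(X,Z),d\varphi\,Y)=X(\lambda^2)\,g(Y,Z).$$
The cases $(Y,Y,Z)$ and $(Z,Y,Y)$ of this equation combine to give the well-known formula (cf.\ \cite{BW})
$$h(S(Y,Y),d\varphi\,Z)=Y(\lambda^2)\,g(Y,Z)-\tfrac12Z(\lambda^2)\,\|Y\|^2.$$
For $Z$ normal to $\Sigma$, the sum over an orthonormal basis $Y_1,\dots,Y_p$ of the normal space is $(1-\frac p2)Z(\lambda^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
If $B$ is minimal and $p=2$, then \eqref{eq:trace} says that $\Sigma$ is minimal exactly when $\tau(\varphi)$ is tangent to $B$ along $\Sigma$. Hence (i) implies (ii).

Assume (ii). Let $x\in M$ and let $V\subset T_{\varphi(x)}N$ be a subspace of co-dimension $2$. Lemma~\ref{lem:exist} provides minimal submanifolds $B_j$ and points $y_j\in B_j$ with $y_j\to\varphi(x)$ and $T_{y_j}B_j\to V$. As $\varphi$ is a submersion, for large $j$ we have $y_j=\varphi(x_j)$ with $x_j\to x$. Then $\tau(\varphi)(x_j)\in T_{y_j}B_j$, and in the limit $\tau(\varphi)(x)\in V$. The intersection of all such $V$ is zero, so $\tau(\varphi)(x)=0$.
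\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:p}]
Here \eqref{eq:trace} reads $\lambda^2g(H_\Sigma,Z)=(1-\frac p2)Z(\lambda^2)$. As $p\neq2$, it follows that $\Sigma$ is minimal exactly when $\nabla\|d\varphi\|^2=(\dim N)\nabla\lambda^2$ lies in $T\Sigma=d\varphi^{-1}(TB)$ along $\Sigma$.
\end{proof}

\section{Area-minimising cones of $\R^m$}\label{sec:cones}

We first attach three unit vector fields to a Clifford system. After recalling how subcalibrations work, we combine these fields into one.

\subsection{Quadratic harmonic morphisms}

\begin{defn}
Symmetric matrices $A_1,\dots,A_{2n}\in M_{m\times m}(\R)$ form a \emph{Clifford system} on $\R^m$ if they anticommute pairwise and each squares to the identity.
\end{defn}

The $A_i$ are traceless, because $A_jA_iA_j^{-1}=-A_i$ for $j\neq i$. Moreover
\begin{equation}\label{eq:cliff}
\langle A_ix,A_jx\rangle=\delta_{ij}\|x\|^2.
\end{equation}
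The map $P\colon\R^m\to\R^{2n}$ with components $P_i=\langle x,A_ix\rangle$ has $\nabla P_i=2A_ix$, so it is a submersive harmonic morphism away from the origin. Let $\epsilon_i=1$ for $i\leq n$ and $\epsilon_i=-1$ for $i>n$, and put
$$s=\sum_i\epsilon_iP_i^2,\qquad\rho=\|P\|,\qquad r=\|x\|,$$
so that $C^4_{m,n}=\{s=0\}$. Outside $K=P^{-1}(\{0\})$ we define
$$\nu=\frac1{r\rho}\sum_i\epsilon_iP_i\,A_ix,\qquad\mu=\frac1{r\rho}\sum_iP_i\,A_ix,\qquad e=\frac xr.$$
By \eqref{eq:cliff} these are unit vectors. They satisfy
\begin{equation}\label{eq:grad}
\nabla s=4r\rho\,\nu,\qquad\nabla\rho=2r\,\mu,\qquad\nabla r=e,
\end{equation}
and their scalar products are
\begin{equation}\label{eq:gram}
\sigma:=\langle\nu,\mu\rangle=\frac s{\rho^2},\qquad t:=\langle\nu,e\rangle=\frac s{r^2\rho},\qquad\langle\mu,e\rangle=\frac\rho{r^2}.
\end{equation}
In particular $t=\sigma\langle\mu,e\rangle$, and therefore $t^2\leq\sigma^2$. We abbreviate
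$$\alpha=\frac{r\sigma}\rho,\qquad\beta=\frac tr.$$
Both are positive multiples of $s$.

\begin{lemma}\label{lem:rules}
On $\R^m\setminus K$ one has
\begin{gather*}
\Div\nu=-2\alpha-\beta,\qquad\Div(\sigma\mu)=(4n-2)\alpha-\beta,\qquad\Div(te)=(m-1)\beta,\\
\sigma\langle\nabla\sigma,\nu\rangle=4\alpha(1-\sigma^2),\qquad t\langle\nabla t,\nu\rangle=2\beta(2-\sigma^2-t^2).
\end{gather*}
\end{lemma}
\begin{proof}
From \eqref{eq:grad} we get
$$\nabla\sigma=\frac{4r}\rho(\nu-\sigma\mu),\qquad\nabla t=\frac2r(2\nu-\sigma\mu-te),\qquad\nabla\ln(r\rho)=\frac{2r}\rho\,\mu+\frac1r\,e.$$
With \eqref{eq:gram} this gives the second line of the lemma, and also $\langle\nabla\sigma,\mu\rangle=\langle\nabla t,e\rangle=0$. Since $A_i$ is traceless, $\Div(P_i\,A_ix)=2r^2$ for every $i$. Hence $\Div(r\rho\,\nu)=0$ and $\Div(r\rho\,\mu)=4nr^2$, that is,
$$\Div\nu=-\frac{2r\sigma}\rho-\frac tr,\qquad\Div\mu=\frac{4nr}\rho-\frac{2r}\rho-\frac\rho{r^3}.$$
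Together with $\Div e=(m-1)/r$ this gives the first line.
\end{proof}

\subsection{The method of subcalibrations}

We use sets of locally finite perimeter, see \cite{Mag}. Such a set $F$ has a reduced boundary $\partial^*F\subset\partial F$ with exterior unit normal $\nu_F$. Its perimeter in an open set $\Omega$ is $\Per(F,\Omega)=\mathcal H^{m-1}(\partial^*F\cap\Omega)$, and the Gauss--Green formula $\int_F\Div X=\int_{\partial^*F}\langle X,\nu_F\rangle$ holds for all compactly supported $C^1$ fields $X$. As in \cite{DPP,Rie}, minimising area has the following meaning.

\begin{defn}
Let $E\subset\R^m$ be open and of locally finite perimeter. Its boundary is \emph{area-minimising} if $\Per(E,\Omega)\leq\Per(F,\Omega)$ for all bounded open $\Omega$ and all $F$ of locally finite perimeter with $E\triangle F\Subset\Omega$.
\end{defn}

The next lemma is the principle of \cite{DPP}, in the standard form that allows a small singular set (cf.\ \cite{Cui}). We include the proof.

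\begin{lemma}\label{lem:subcal}
Let $E\subset\R^m$ be open and of locally finite perimeter, with smooth boundary outside a closed set $K$ satisfying $\mathcal H^{m-1}(K)=0$. Suppose $\xi$ is a smooth vector field on $\R^m\setminus K$ such that
\begin{enumerate}
\item[(i)] $\xi$ is the exterior unit normal of $E$ on $\partial E\setminus K$,
\item[(ii)] $\|\xi\|\leq1$,
\item[(iii)] $\Div\xi\leq0$ in $E$ and $\Div\xi\geq0$ outside $E$.
\end{enumerate}
Then $\partial E$ is area-minimising.
\end{lemma}
\begin{proof}
Let $E\triangle F\Subset\Omega$ and $\delta>0$. Cover $K\cap\overline\Omega$ by finitely many balls centred on $K$ whose radii satisfy $\sum_jr_j^{m-1}<\delta$. A product of cut-offs, each equal to $0$ on one ball and to $1$ outside its double, is a smooth function $\chi_\delta\colon\R^m\to[0,1]$. It vanishes near $K\cap\overline\Omega$, satisfies $\int\|\nabla\chi_\delta\|\leq c_m\delta$, and tends to $1$ pointwise outside $K$ as $\delta\to0$.

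The function $u=\mathbf 1_F-\mathbf 1_E$ has compact support in $\Omega$, and $u\Div\xi\geq0$ by (iii). So (i), (ii) and the Gauss--Green formula give
$$\Per(F,\Omega)-\int_{\partial^*E\cap\Omega}\chi_\delta\ \geq\ \int_\Omega u\Div(\chi_\delta\xi)\ \geq\ \int_\Omega u\,\langle\nabla\chi_\delta,\xi\rangle\ \geq\ -c_m\delta.$$
As $\delta\to0$, the integral on the left tends to $\Per(E,\Omega)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cone}}

On $\R^m\setminus K$, with $K=P^{-1}(\{0\})$, consider the smooth field
\begin{equation}\label{eq:xi}
\xi=(1-b)\,\nu+\sigma\mu+te,\qquad\text{where}\quad b=\tfrac12(3\sigma^2+5t^2).
\end{equation}

\begin{lemma}\label{lem:xi}
The field $\xi$ satisfies
\begin{align}
\|\xi\|^2&=1-\tfrac12\,b\,(\sigma^2-t^2),\label{eq:norm}\\
\Div\xi&=\bigl(4(n-4)+2b+12\sigma^2\bigr)\,\alpha+\bigl((m-23)+b+10\sigma^2+10t^2\bigr)\,\beta.\label{eq:div}
\end{align}
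\end{lemma}
\begin{proof}
Let $w=\sigma\mu+te$. By \eqref{eq:gram} we have $\langle\nu,w\rangle=\sigma^2+t^2$ and $\|w\|^2=\sigma^2+3t^2$, so that $2\langle\nu,w\rangle+\|w\|^2=2b$. Hence
$$\|\xi\|^2=(1-b)^2+2b-2b\langle\nu,w\rangle=1+b\,(b-2\sigma^2-2t^2),$$
which is \eqref{eq:norm}. By Lemma~\ref{lem:rules},
\begin{align*}
\Div\xi&=(1-b)\Div\nu-\langle3\sigma\nabla\sigma+5t\nabla t,\nu\rangle+\Div w\\
&=-(1-b)(2\alpha+\beta)-12\alpha(1-\sigma^2)-10\beta(2-\sigma^2-t^2)\\
&\qquad+(4n-2)\alpha+(m-2)\beta.
\end{align*}
Collecting the multiples of $\alpha$ and of $\beta$ gives \eqref{eq:div}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
Let $E=\{s<0\}$. As a sublevel set of a polynomial it has locally finite perimeter. Since $P$ is homogeneous and is a submersion away from the origin, $s$ takes both signs near each of its zeros, so $\partial E=C^4_{m,n}$. For the same reason $K\setminus\{0\}$ is a submanifold of co-dimension $2n$, so $\mathcal H^{m-1}(K)=0$.

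We check the conditions of Lemma~\ref{lem:subcal}. By \eqref{eq:grad}, $\partial E\setminus K$ is smooth with exterior normal $\nu$. There $\sigma=t=0$, so $\xi=\nu$. Next, $\|\xi\|\leq1$ by \eqref{eq:norm}, because $b\geq0$ and $t^2\leq\sigma^2$. Finally, for $n\geq4$ and $m\geq32$ both brackets in \eqref{eq:div} are sums of non-negative terms, while $\alpha$ and $\beta$ have the sign of $s$. Thus $C^4_{m,n}$ is area-minimising.
\end{proof}

\begin{remark}
\begin{enumerate}
\item The field $\nu+w$ is a positive multiple of $\nabla(r^4\rho^2s)$. Here $\rho^2s$ is the pull-back by $P$ of the potential $\|y\|^4-\|z\|^4$ of \cite{DPP}, and $r^4$ is a radial multiplier of the kind used in \cite{Rie,Cui}. The new step is to subtract $b\nu=\frac12(\|\nu+w\|^2-1)\,\nu$ from this field instead of normalising it.
\item The proof needs only $m\geq23$. This gives no further cones, since $m$ is a multiple of $16$ when $n\geq4$. In particular the argument says nothing about $C^4_{16,4}$.
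\end{enumerate}
\end{remark}

\appendix
\section{Local existence of minimal submanifolds}\label{app}

We rescale and apply the implicit function theorem. The same idea is used in the appendix of \cite{Rie}, following Fuglede's argument for harmonic functions in \cite[Lemma~A.1.1]{BW}. As we prescribe nothing at the centre of the disc, our linearised operator is invertible.

\begin{lemma}\label{lem:exist}
Let $(N,h)$ be a Riemannian manifold, $y\in N$, and $V\subset T_yN$ a proper subspace of dimension $k$. There are $k$-dimensional minimal submanifolds $B_j\subset N$ and points $y_j\in B_j$ with $y_j\to y$ and $T_{y_j}B_j\to V$.
\end{lemma}
\begin{proof}
For $k=0$ take $B_j=\{y\}$. Otherwise choose coordinates $z\in\R^k\times\R^l$ centred at $y$ with $h_{ab}(0)=\delta_{ab}$ and $V=\R^k\times\{0\}$. For small $|\varepsilon|$ the coefficients $h_{ab}(\varepsilon z)$ define a metric $h_\varepsilon$ on $\{\|z\|<2\}$, depending smoothly on $\varepsilon$. The metric $h_0$ is euclidean, and for $\varepsilon\neq0$ the map $z\mapsto\varepsilon z$ is a homothety from $h_\varepsilon$ to $h$.

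Let $D\subset\R^k$ be the closed unit ball and fix $\gamma\in(0,1)$. For small $u$ in
$$\mathcal X=\{u\in C^{2,\gamma}(D,\R^l)\mid u|_{\partial D}=0\}$$
let $\mathcal M(\varepsilon,u)\in C^{0,\gamma}(D,\R^l)$ be the Euler--Lagrange expression of the $h_\varepsilon$-area of the graph of $u$. It vanishes exactly when the graph is minimal. Its value at a point of $D$ is a smooth function of that point and of $\varepsilon,u,du,d^2u$, so $\mathcal M$ is a $C^1$ map of Banach spaces near $(0,0)$.

We have $\mathcal M(0,0)=0$, and the derivative in $u$ at $(0,0)$ is $-\Delta\colon\mathcal X\to C^{0,\gamma}(D,\R^l)$. This is an isomorphism by Schauder theory \cite[Theorem~6.14]{GT}. The implicit function theorem gives solutions of $\mathcal M(\varepsilon,u_\varepsilon)=0$ with $u_\varepsilon\to0$ in $\mathcal X$ as $\varepsilon\to0$. They are smooth in the interior of $D$ by elliptic regularity. For $\varepsilon=1/j$ and $j$ large, let $B_j$ be the image under $z\mapsto\varepsilon z$ of the graph of $u_\varepsilon$ over the interior of $D$, and let $y_j=(0,\varepsilon u_\varepsilon(0))$. Then $y_j\to y$, and $T_{y_j}B_j$ is the graph of $du_\varepsilon(0)$, which tends to $V$.
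\end{proof}

\begin{thebibliography}{DPP09}

\bibitem[BE81]{BE}
Paul Baird and James Eells.
\newblock A conservation law for harmonic maps.
\newblock In {\em Geometry Symposium, Utrecht 1980}, volume 894 of {\em Lecture Notes in Math.}, pages 1--25. Springer, 1981.

\bibitem[BG92]{BG}
Paul Baird and Sigmundur Gudmundsson.
\newblock $p$-harmonic maps and minimal submanifolds.
\newblock {\em Math. Ann.}, 294(4):611--624, 1992.

\bibitem[BW03]{BW}
Paul Baird and John~C. Wood.
\newblock {\em Harmonic Morphisms between Riemannian Manifolds}.
\newblock Oxford University Press, 2003.

\bibitem[Cui26]{Cui}
Hongbin Cui.
\newblock Laplacian algebras and subcalibrations for minimal hypercones.
\newblock Preprint, arXiv:2609.17217, 2026.

\bibitem[DPP09]{DPP}
Guido De~Philippis and Emanuele Paolini.
\newblock A short proof of the minimality of Simons cone.
\newblock {\em Rend. Semin. Mat. Univ. Padova}, 121:233--241, 2009.

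\bibitem[Fug78]{Fug}
Bent Fuglede.
\newblock Harmonic morphisms between Riemannian manifolds.
\newblock {\em Ann. Inst. Fourier (Grenoble)}, 28(2):107--144, 1978.

\bibitem[GT01]{GT}
David Gilbarg and Neil~S. Trudinger.
\newblock {\em Elliptic Partial Differential Equations of Second Order}.
\newblock Classics in Mathematics. Springer, 2001.

\bibitem[Ish79]{Ish}
T\^oru Ishihara.
\newblock A mapping of Riemannian manifolds which preserves harmonic functions.
\newblock {\em J. Math. Kyoto Univ.}, 19(2):215--229, 1979.

\bibitem[Mag12]{Mag}
Francesco Maggi.
\newblock {\em Sets of Finite Perimeter and Geometric Variational Problems}.
\newblock Cambridge University Press, 2012.

\bibitem[Rie26]{Rie}
Oskar Riedler.
\newblock Harmonic morphisms and minimal submanifolds.
\newblock Preprint, arXiv:2603.01995, 2026.

\end{thebibliography}
\end{document}
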